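\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{known}{Theorem}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}

\title{The Hessian of the zeta function on forms for all values of $s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z(s)$ be the zeta function of the de Rham or Bochner Laplacian on the $p$-forms of a closed $n$-manifold. Okikiolu and Wang found the principal symbol of the Hessian of $Z(s)$ with respect to the metric when $\Re s<n/2-1$. We find it for every complex $s$. For $n\ge3$ and $0<p<n$ it follows that, in the Bochner case, every critical metric for $-Z(s)$ has finite index when $s>n/2-1$. In the de Rham case, the assertion that every critical metric for every $s>n/2$ is an essential saddle point holds if and only if $\bigl||n-2p|-\sqrt{(n^2-1)/3}\bigr|\ge1$. For infinitely many pairs $(n,p)$, beginning with $(6,1)$, a flat torus is a local minimum of $Z(s)$ among all metrics of its volume when $s$ is large.
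\end{abstract}

\maketitle

\section{Introduction}

The study of extremal metrics for spectral zeta functions grew out of the work of Osgood, Phillips and Sarnak [OPS] on determinants of surfaces. In higher dimensions much of what is known comes from the second variation, see [Ri], [Ok1]. Okikiolu [Ok2] proved that the Hessian of the zeta function of a geometric Laplacian is the sum of two pseudodifferential operators. The first, $U_s$, has degree $n-2s$ and a locally computable symbol. The second, $V_s$, has degree at most $2$, and its symbol depends on the global geometry. The principal symbol of $U_s$ was found for the Laplacians on forms by Okikiolu and Wang [OW], and for the square of the Dirac operator by M\o ller [M\o]. These results describe the Hessian when $\Re s<n/2-1$, a range which excludes every $s$ for which the zeta series converges. For scalar Laplacians, a computation of the principal symbol of $V_s$ is announced in [Ok2], together with the observation that $V_s$ can have order zero. The details are deferred to the preprint [Ok3], which we have not seen, and we claim nothing new in the scalar case. Here we compute the principal symbol of $V_s$ on forms of every degree and determine its consequences for critical metrics.

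We follow the notation of [OW]. Thus $(M,g)$ is a closed connected Riemannian manifold of dimension $n\ge2$ and volume $V$, and $\Omega^p$ is the space of $p$-forms with values in the flat line bundle of a unitary character $\chi$ of $\pi_1M$. The symbol $\Delta_p$ stands for either $d^*d+dd^*$ or $\nabla^*\nabla$ on $\Omega^p$. These agree for $p=0,n$, so in the Bochner case we take $0<p<n$. In that case we also assume $\ker\Delta_p=0$. This is equivalent to the hypothesis in [OW] that the kernel has locally constant dimension, because a small perturbation makes the curvature operator invertible at some point, and then no nonzero $p$-form is parallel. Without this hypothesis the zeta function is not continuous at $g$. Summing over the nonzero eigenvalues, put
\[
Z(s)=\sum_j\la_j^{-s},\qquad S=s-\frac n2,\qquad
\cZ(s)=\frac{\Gamma(s)Z(s)}{\Gamma(S)}+\frac{\dim\ker\Delta_p}{s\,\Gamma(S)}.
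\]
We count complex multiplicities, which removes a factor $2$ from the formulas of [OW]. For a symmetric $2$-tensor $h$, the number $\Hess\cZ(s)(h,h)$ is the second derivative of $\cZ(s)$ along $g+\alpha h$ at $\alpha=0$. We write $H=hg^{-1}$. For a covector $\xi\ne0$, we let $H_\perp$ be the compression of $H$ to $\xi^\perp$, extended by zero, and call $H$ \emph{transverse} if $H=H_\perp$.

\begin{known}[{[Ok2, Theorem 1], [OW, Theorem 1]}]
There is an entire family of symmetric pseudodifferential operators $T_s$ with $\Hess\cZ(s)(h,h)=\ip h{T_sh}$. Moreover $T_s=U_s+V_s$, where $U_s$ and $V_s$ are meromorphic families of polyhomogeneous operators of degrees $-2S$ and $2$, with at most simple poles, located at $S=1,2,\dots$. The principal symbol $u_s$ of $U_s$ is given by
\begin{equation}\label{u}
\langle h,u_s(x,\xi)h\rangle=C(n,s)|\xi|^{-2S}\bigl(f_1\tr H_\perp^2+f_2(\tr H_\perp)^2\bigr),\qquad
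C(n,s)=\frac{\Gamma(1-S)^2}{(4\pi)^{n/2}\Gamma(2-2S)}.
\end{equation}
With $N=\binom np$ and $N'=\binom{n-2}{p-1}$, the coefficients for $\nabla^*\nabla$ are
\[
f_1=4N'(S-\tfrac12)+\tfrac12N,\qquad f_2=N(S^2+S-\tfrac12),
\]
and those for $d^*d+dd^*$ are
\[
f_1=4N'(S^2+S)+\tfrac12(N-6N'),\qquad f_2=(N-4N')(S^2+S)-\tfrac12(N-6N').
\]
\end{known}

To describe $V_s$, let $\ep(\xi)$ and $\iota(\xi)$ be exterior and interior multiplication by $\xi$, abbreviated to $\ep_i,\iota_i$ for an orthonormal basis $e_i$. On the exterior algebra define
\[
\widehat H=\sum_{i,j}h_{ij}\ep_i\iota_j,\qquad B_H=\tfrac12\tr H-\widehat H,\qquad
J_\xi=1-2|\xi|^{-2}\ep(\xi)\iota(\xi).
\]
For the Bochner Laplacian, with orthonormal eigenforms $\phi_j$, set
\[
K(s,x)=\sum_j\la_j^{-s-1}\phi_j(x)\otimes\phi_j(x)^*.
\]
For the de Rham Laplacian, let $\phi_j$ be an orthonormal basis of coexact eigenforms of degree $q$, let $\psi_j=\la_j^{-1/2}d\phi_j$, and set
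\[
Z_q(s)=\sum_j\la_j^{-s},\qquad
K_q(s,x)=\sum_j\la_j^{-s}\bigl(\psi_j(x)\otimes\psi_j(x)^*-\phi_j(x)\otimes\phi_j(x)^*\bigr).
\]
These are zero for $q=-1,n$. Then $Z=Z_{p-1}+Z_p$, and we put $K=K_{p-1}+K_p$. In either case $\Gamma(s+1)K=\int_0^\infty t^s\,k(t,x)\,dt$, where $k$ is built from the heat kernel and its second derivatives on the diagonal, and has an expansion in the powers $t^{j-1-n/2}$, $j=0,1,\dots$, as $t\to0$. Hence
\[
\cK(s,x)=\frac{\Gamma(s+1)}{\Gamma(S)}K(s,x)
\]
extends to an entire function of $s$.

\begin{theorem}
For the Bochner Laplacian, the symbol of $V_s$ has the term of homogeneity $2$ given by
\begin{equation}\label{vB}
\langle h,v_s(x,\xi)h\rangle=-\tfrac14|\xi|^2\tr\Bigl(\cK(s,x)\bigl(\tr H_\perp^2-2J_\xi B_{H_\perp^2}\bigr)\Bigr).
\end{equation}
For the de Rham Laplacian, $V_s$ has degree $0$, and its principal symbol is given by
\begin{equation}\label{vD}
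\langle h,v_s(x,\xi)h\rangle=-\tr\Bigl(\cK(s,x)\bigl(B_HJ_\xi B_H-B_{H^2}\bigr)\Bigr).
\end{equation}
Set $s_0=n/2-1$ in the first case and $s_0=n/2$ in the second. Up to terms of lower order, the symbol of $T_s$ is $u_s$ if $\Re s<s_0$, it is $u_s+v_s$ if $\Re s=s_0$, and it is $v_s$ if $\Re s>s_0$.
\end{theorem}

The drop in degree for the de Rham Laplacian reflects Dodziuk's theorem [Do] that its eigenvalues are continuous in the $C^0$ topology on metrics. The term $B_HJ_\xi B_H$ is of the kind which appears in Tartar's theory of small amplitude homogenization [Ta].

We now take $n\ge3$ and $s$ real. A metric is \emph{critical} for a functional $\cF$ if it is stationary for $\cF-cV$ for some constant $c$, and we then put $Q=\Hess(\cF-cV)$. The metric has \emph{finite index} if the subspaces on which $Q$ is negative definite have bounded dimension. It is an \emph{essential saddle point} if it has finite index for neither $\cF$ nor $-\cF$. In particular, an essential saddle point is not a local extremum at fixed volume. Define
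\[
f_3=f_1+(n-1)f_2,\qquad w_q=n^2-1-3(n-1-2q)^2,\qquad W(s)=w_{p-1}Z_{p-1}(s)+w_pZ_p(s).
\]
Call the degree $p$ \emph{exceptional} if $w_{p-1}w_p<0$, that is, if
\[
\Bigl|\,|n-2p|-\sqrt{(n^2-1)/3}\,\Bigr|<1.
\]
Up to the symmetry $p\mapsto n-p$, there is one exceptional degree in each dimension, unless $(n^2-1)/3$ is a perfect square, in which case there is none.

\begin{theorem}
Let $n\ge3$.

\textup{(a)} Suppose that $s<s_0$ and $k\ge0$, or that $s=s_0$ and $k\ge1$. If $f_1f_3>0$, then all critical metrics for $(-1)^k\sgn(f_1)\,\partial_s^k\cZ(s)$ have finite index. If $f_1f_3<0$, then they are all essential saddle points.

\textup{(b)} For the Bochner Laplacian and $s>n/2-1$, all critical metrics for $-Z(s)$ have finite index. At the pole $s=n/2$, replace $Z$ by $\partial_s\cZ$.

\textup{(c)} For the de Rham Laplacian and $s>n/2$, a critical metric for $Z(s)$ with $W(s)\ne0$ is an essential saddle point. If $p$ is not exceptional, then $W(s)\ne0$ for every metric.
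\end{theorem}

For $s<n/2-1$, the criterion in (a) was announced in [OW, Theorem 2]. One might expect the restriction in (c) to be removable. It cannot be removed in any exceptional degree. Put
\[
\delta=6p(n-p)-n(n-1).
\]

\begin{theorem}
Let $n\ge3$, let $p$ be exceptional, and let $\Delta_p$ be the de Rham Laplacian.

\textup{(a)} Suppose $\delta=0$. For all sufficiently large $s$, the flat torus with dual lattice $A_n$ and trivial character is a critical metric of finite index for $Z(s)$. In the $C^\infty$ topology it is a local minimum among all metrics of the same volume, and it is strict up to isometry.

\textup{(b)} Suppose $\delta\ne0$. Let $M=S^n$ if $\delta>0$, and let $M=\mathbb{RP}^n$ with a suitable character if $\delta<0$. Then there is an $s>n/2$ for which the round metric is a critical metric of finite index for $Z(s)$.
\end{theorem}

\begin{corollary}
Fix $n\ge3$ and $0\le p\le n$. The degree $p$ is not exceptional if and only if, for all $M$, $\chi$ and $s>n/2$, every critical metric for the de Rham zeta function $Z(s)$ is an essential saddle point.
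\end{corollary}

The condition $\delta=0$ is the Pell equation $(n+1)^2-3(n-2p)^2=1$. Its solutions $(n,p)=(6,1),(25,5),(96,20),\dots$ are all exceptional, by \eqref{ids} below. Minimality among \emph{flat} metrics is a classical question about Epstein zeta functions, see [Ry], [SS]. The point of Theorem 3(a) is that all nearby metrics are allowed to compete. Theorem 2 does not classify critical metrics at the roots of $f_1f_3$ below $s_0$, of which there are at most four, and we do not pursue the higher $s$-derivatives for $s>s_0$.

Section 2 expresses the second variation as a sum over eigenforms when $\Re s$ is large. In Section 3 we find the symbol of each summand and obtain Theorem 1 by analytic continuation. Section 4 proves Theorem 2; the key to part (c) is that at a critical metric the symbol of $Q$ vanishes on tensors of rank one. Theorem 3 requires the term of order $-2$. We compute it for tori in Section 5 and for spheres in Section 6, and we choose the value of $s$ in Section 7.

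\section{Variation formulas}

Fix $h$, write $B=B_H$, and let primes denote derivatives at $\alpha=0$ along the curve $g_\alpha=g(e^{\alpha H}\cdot,\cdot)$. If $\dot\cF$ denotes the first variation of a functional $\cF$, then
\begin{equation}\label{curve}
\Hess\cF(h,h)=\cF''-\dot\cF(hg^{-1}h).
\end{equation}
The $L^2$ inner product of $g_\alpha$ on forms is $\ip{e^{\alpha B}\cdot}{\cdot}$. We conjugate all operators by $e^{\alpha B/2}$, so that they act on the fixed space $L^2(g)$.

In this section $\Re s$ is large, so the complex powers which occur are smooth families of trace class operators. We use the standard consequence of Cauchy's formula that, in an eigenbasis of $X_0$ with eigenvalues $x_i$, the derivative of $f(X_\alpha)$ has matrix entries $f[x_i,x_j]X'_{ij}$. Here $f[x,y]=(f(x)-f(y))/(x-y)$ and $f[x,x]=f'(x)$.

\begin{lemma}\label{L:B}
Let $\Psi_s(t)=2(1-t^{-s-1})/(1-t)$ for $t>1$, let $\Psi_s(1)=-s-1$, and let $\Psi_s(t)=0$ for $t<1$. For the Bochner Laplacian $\Delta$,
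\begin{equation}\label{ZB}
Z''=-s\sum_i\la_i^{-s-1}\Bigl(\ip{\Delta''\phi_i}{\phi_i}+\la_i^{-1}\ip{\Psi_s(\Delta/\la_i)\Delta'\phi_i}{\Delta'\phi_i}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $f(\la)=\la^{-s-1}$. The first derivative of $Z$ is $-s\Tr(\Delta'f(\Delta))$ all along the curve, so
\[
Z''=-s\Tr(\Delta''f(\Delta))-s\sum_{i,j}f[\la_i,\la_j]\,|\Delta'_{ij}|^2.
\]
Assign each term of the double sum to the index with the smaller eigenvalue.
\end{proof}

For the de Rham Laplacian, define $D$ and $A$ on $\Omega^q\oplus\Omega^{q+1}$ by
\[
D(\phi,\psi)=(d^*\psi,d\phi),\qquad A(\phi,\psi)=(-B\phi,B\psi).
\]
The nonzero eigenvalues of $D$ are $\pm\la_j^{1/2}$, with eigenvectors $u_j^\pm=(\phi_j,\pm\psi_j)/\sqrt2$. Define a bounded function $\Phi_s$ by
\[
\Phi_s(t)=\frac{1+t}{1-t}\,(1-|t|^{-2s})\quad(|t|>1),\qquad \Phi_s(1)=-2s,\qquad\Phi_s(0)=1,
\]
and $\Phi_s=0$ elsewhere. The first formula below is classical, compare [Ro].

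\begin{lemma}\label{L:D}
We have $\dot Z_q(h)=-s\int_M\tr(K_qB)\,dV$, and
\begin{equation}\label{ZD}
Z_q''=-s\sum_j\la_j^{-s}\sum_\pm\ip{\Phi_s(\pm\la_j^{-1/2}D)Au_j^\pm}{Au_j^\pm}.
\end{equation}
\end{lemma}

\begin{proof}
Conjugation turns $d$ into $e^{\alpha B/2}de^{-\alpha B/2}$, so $D_\alpha=e^{\alpha A/2}De^{\alpha A/2}$. The nonzero spectrum of $D_\alpha$ stays away from $0$, since the spaces of harmonic forms have constant dimension. Take $f(\mu)=|\mu|^{-2s}$ near that spectrum and $f=0$ near $0$. Then $Z_q=\frac12\Tr f(D_\alpha)$. Since $\partial_\alpha D_\alpha=\frac12(AD_\alpha+D_\alpha A)$, we get $\partial_\alpha Z_q=-s\Tr(Af(D_\alpha))$, which is the first formula. Differentiating again gives
\begin{equation}\label{double}
Z_q''=-\frac s2\sum_{i,j}(\mu_i+\mu_j)f[\mu_i,\mu_j]\,|A_{ij}|^2,
\end{equation}
where the $\mu_i$ are all the eigenvalues of $D$, including zero. Assign each nonzero term to the index whose eigenvalue has the smaller nonzero modulus.
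\end{proof}

We record one more identity. Write $\phi,\psi,u^\pm,\la=\mu^2$ for the data of one eigenform. Suppose that $G=(\Delta-\la)^{-1}$ is defined on $B\phi$ and $B\psi$, where $\Delta$ is the de Rham Laplacian. On $Au^\pm$ we have $(\pm\mu+D)(\pm\mu-D)^{-1}=1-2D(D\pm\mu)G$. Using $d\phi=\mu\psi$ and $d^*\psi=\mu\phi$, we obtain
\begin{multline}\label{res}
\sum_\pm\ip{(\pm\mu+D)(\pm\mu-D)^{-1}Au^\pm}{Au^\pm}\\
=\|B\phi\|^2+\|B\psi\|^2-2\Re\ip{GdB\phi}{[d,B]\phi}-2\Re\ip{Gd^*B\psi}{[d^*,B]\psi}.
\end{multline}

\section{Proof of Theorem 1}

Polarize a quadratic form $\mathcal Q$ on symmetric tensors and extend it complex bilinearly. We say that it has \emph{limit symbol} $\sigma$ of order $r$ if
\[
\lim_{t\to\infty}t^{-r}\mathcal Q(e^{it\varphi}h,e^{-it\varphi}k)=\int_M\langle\sigma(x,d\varphi)h,k\rangle\,dV
\]
whenever the real function $\varphi$ has no critical point on the supports of $h$ and $k$. For a polyhomogeneous operator of degree $r$, these limits exist and recover the principal symbol.

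It suffices to show, for large $\Re s$ with $S\notin\mathbb Z$, that $\Hess\cZ(s)$ has limit symbol \eqref{vB} of order $r=2$, or \eqref{vD} of order $r=0$. Indeed, $U_s$ then has negative order. So the terms of $V_s$ of homogeneity greater than $r$ vanish, and the term of homogeneity $r$ is $v_s$. These terms are meromorphic in $s$, so the same holds for all $s$. The last sentence of the theorem follows by comparing degrees. At $S=1,2,\dots$ one writes $T_s$ as the mean of $U+V$ over a small circle about $s$, and uses the fact that $v_s$ is entire.

We write $J_i=J_{e_i}$. These are commuting involutions, and
\begin{equation}\label{diag}
B_H=\tfrac12\sum_ih_iJ_i\qquad\text{if }He_i=h_ie_i.
\end{equation}

\subsection*{The Bochner Laplacian}
After conjugation, $\Delta_\alpha=\cN_\alpha^*\cN_\alpha$, where $\cN_\alpha=e^{-\alpha H/2}(\nabla+\theta_\alpha)$. Here $H$ acts on the derivative index, and $\theta_\alpha$ is an endomorphism valued $1$-form, smooth in $\alpha h$ and linear in $\alpha\nabla h$. The formula for the variation of the Christoffel symbols shows that $\theta=\theta_\alpha'$ has components
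\[
\theta_j=-\tfrac12\sum_{i,k}(\nabla_ih_{jk}-\nabla_kh_{ij})\ep_i\iota_k-\tfrac14\nabla_j\tr H.
\]
Thus $\cN'=\theta-\frac12H\nabla$, and $\cN''\phi=O(|h||\nabla h||\phi|+|h|^2|\nabla\phi|)$. Also
\[
\ip{\Delta''\phi}\phi=2\|\cN'\phi\|^2+2\Re\ip{\cN''\phi}{\nabla\phi},\qquad
\Delta'\phi=\nabla^*\cN'\phi+\cN'^*\nabla\phi.
\]
In particular $\|\Delta^{-1/2}\Delta'\phi_i\|=O(\la_i^{1/2}\|h\|_{C^1})$. Since $\Psi_s(t)=O(1/t)$, the polarization of the bracket in \eqref{ZB} is $O(\la_i\|h\|_{C^1}\|k\|_{C^1})$, uniformly in $i$. By dominated convergence we may compute the limit symbol of order $2$ term by term.

Fix an eigenform $\phi$ with eigenvalue $\la$. Then $\la^{-1}\Psi_s(\Delta/\la)=-2\Delta^{-1}+O(\Delta^{-2})$. So the bracket in \eqref{ZB} has the same limit symbol as
\[
2\|\theta\phi\|^2-2\ip{\nabla\Delta^{-1}\nabla^*\theta\phi}{\theta\phi}.
\]
Take $e_1=\xi/|\xi|$, and let $e_2,\dots,e_n$ diagonalize $H_\perp$, with eigenvalues $h_j$. The symbol of $\nabla\Delta^{-1}\nabla^*$ projects the derivative index onto $e_1$, so only the components $j\ge2$ survive. For these, the symbol of $h\mapsto\theta_j$ is $-\frac i2|\xi|h_j(\ep_1\iota_j-\ep_j\iota_1)$. The limit symbol is therefore the symmetric form
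\begin{equation}\label{Bterm}
\tfrac12|\xi|^2\sum_{j\ge2}h_j^2\,|(\ep_1\iota_j-\ep_j\iota_1)\phi|^2
=\tfrac14|\xi|^2\sum_{j\ge2}h_j^2\,\langle(1-J_1J_j)\phi,\phi\rangle.
\end{equation}
The last term of \eqref{curve} is independent of $t$ on the test tensors, so it does not contribute. Summing \eqref{Bterm} and using \eqref{diag} gives \eqref{vB}.

\subsection*{The de Rham Laplacian}
As $\Phi_s$ is bounded, the polarization of the inner sum in \eqref{ZD} is $O(\|h\|_\infty\|k\|_\infty)$, uniformly in $j$. Again we may work term by term, now at order $0$.

We have $\Phi_s(0)=1$ and $\Phi_s(t)\to-1$ as $|t|\to\infty$. Hence $\Phi_s(\pm\la_j^{-1/2}D)$ differs from $1-2D^2\Delta^{-1}$ by a compact operator, where $\Delta^{-1}$ is the Green operator. Compact operators do not contribute, because the test tensors tend weakly to zero. The principal symbol of $1-2D^2\Delta^{-1}$ is $-J_\xi$ on $q$-forms and $J_\xi$ on $(q+1)$-forms. So the inner sum in \eqref{ZD} has limit symbol
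\[
\langle BJ_\xi B\psi_j,\psi_j\rangle-\langle BJ_\xi B\phi_j,\phi_j\rangle.
\]
Summing over $j$ and $q=p-1,p$, we find that $Z''$ has limit symbol $-s\tr(KBJ_\xi B)$. Now \eqref{vD} follows from \eqref{curve} and the first formula of Lemma \ref{L:D}. \qed

\section{Proof of Theorem 2}

At a critical metric, $Q(h,h)=(\cF-cV)''$. By diffeomorphism invariance, the Lie derivatives of $g$ lie in the kernel of $Q$. The following criterion is of the kind used in [Ok1] and [M\o].

\begin{lemma}\label{L:index}
Let $\Xi=(2+\nabla^*\nabla)^a\log^b(2+\nabla^*\nabla)$. Suppose that $Q(h,h)=\ip{(P+\mathcal C)\Xi h}{\Xi h}$, where $P$ is self-adjoint and polyhomogeneous of degree $0$ with real principal symbol $\sigma$, and $\mathcal C$ is self-adjoint and compact. If $\sigma$ takes both signs, then $g$ is an essential saddle point. If $\sigma$ is everywhere positive definite on transverse tensors, then $g$ has finite index.
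\end{lemma}

\begin{proof}
The essential spectrum of $P+\mathcal C$ consists of the eigenvalues of $\sigma$. This gives the first claim.

For the second, let $\mathcal G=\Xi\operatorname{div}^*(1+\nabla^*\nabla)^{-1/2}\Xi^{-1}$. Modulo compact operators, this has degree $0$, and the range of its symbol consists of the tensors $\xi\otimes\eta+\eta\otimes\xi$. Since $(P+\mathcal C)\mathcal G=0$, the symbol $\sigma$ annihilates these tensors. So $P+\mathcal C+\mathcal G\mathcal G^*$ has positive symbol, and hence finite index. The operator $P+\mathcal C$ agrees with it on $\ker\mathcal G^*$ and vanishes on the orthogonal complement.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
Take $a=-S/2$ and $b=k/2$. The symbol of $\partial_s^kU_s$ is $(-\log|\xi|^2)^ku_s$, up to lower powers of the logarithm and terms of lower order. By Theorem 1 and the assumptions on $s$ and $k$, both $\partial_s^kV_s$ and the Hessian of the volume contribute only to $\mathcal C$. Thus $\sigma=(-1)^k|\xi|^{2S}u_s$ for the functional $\partial_s^k\cZ$. On transverse tensors the eigenvalues of $|\xi|^{2S}u_s$ are $C(n,s)f_1$ and $C(n,s)f_3$. Since $C(n,s)>0$ for $S<1$, Lemma \ref{L:index} applies.
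\end{proof}

\begin{proof}[Proof of \textup{(b)}]
For $s>n/2-1$ the series for $K(s,x)$ converges. It is positive definite, because the values $\phi_j(x)$ span the fiber. By \eqref{Bterm}, the principal symbol of $Q$ for $-Z(s)$ is
\[
\frac s4|\xi|^2\sum_{j\ge2}h_j^2\tr\bigl(K(s,x)(1-J_1J_j)\bigr).
\]
On $p$-forms with $0<p<n$, the operator $1-J_1J_j$ is nonnegative and nonzero. So the symbol is positive definite on transverse tensors, and Lemma \ref{L:index} applies with $a=1/2$, $b=0$. At $s=n/2$ use $\partial_s\cK=\Gamma(s+1)K$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
The first formula of Lemma \ref{L:D} continues analytically to $s>n/2$. Since $\dot V(h)=\frac12\int\tr H\,dV$, it shows with \eqref{diag} that $g$ is critical exactly when
\begin{equation}\label{EL}
-s\tr(K(s,x)J_\xi)=c\qquad\text{for all }(x,\xi).
\end{equation}
The order zero symbol of $Q$ is $-s\tr(KBJ_\xi B)-\frac c4(\tr H)^2$. Let $e_1=\xi/|\xi|$, and let $H$ be transverse and diagonal. By \eqref{diag} and \eqref{EL} this symbol equals
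\begin{equation}\label{null}
\frac s4\sum_{\substack{i,j\ge2\\ i\ne j}}h_ih_j\tr\bigl(KJ_1(1-J_iJ_j)\bigr).
\end{equation}
In particular it vanishes on every transverse tensor of rank one. These tensors span the transverse tensors, and a semidefinite form which vanishes on a spanning set is zero.

Suppose that $g$ is not an essential saddle point. By Lemma \ref{L:index}, the form \eqref{null} is semidefinite, so it is identically zero. Hence $\tr(KJ_i(1-J_jJ_k))=0$ for distinct $i,j,k$, at every point and in every orthonormal frame. On $r$-forms we have $\sum_iJ_i=a$, where $a=n-2r$. Therefore
\[
\sum_{i,j,k\text{ distinct}}J_i(1-J_jJ_k)=(n-1)(n-2)a-\bigl(a^3-(3n-2)a\bigr)=n^2a-a^3.
\]
The value for $r=q+1$ minus the value for $r=q$ is $-2w_q$. It follows that
\begin{equation}\label{W}
\int_M\sum_{i,j,k\text{ distinct}}\tr\bigl(KJ_i(1-J_jJ_k)\bigr)\,dV=-2W(s),
\end{equation}
and so $W(s)=0$.

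Finally, $Z_q(s)>0$ for $0\le q\le n-1$. The numbers $w_{p-1}$ and $w_p$ do not both vanish, and $w_0=w_{n-1}\ne0$. So $W(s)=0$ forces $w_{p-1}w_p<0$.
\end{proof}

The same formulas \eqref{EL}--\eqref{W} prove the following.

\begin{lemma}\label{L:iso}
Let $s>n/2$. Suppose that the de Rham kernel $K(s,x)$ is a constant scalar on the forms of each degree. Then $g$ is critical for $Z(s)$. If also $W(s)=0$, then the order zero symbol of $Q$ vanishes.
\end{lemma}

From now on $\Delta_p$ is the de Rham Laplacian and $p$ is exceptional. By Hodge duality, which multiplies $\chi$ by the orientation character, we may assume $m=n-2p>0$. Then $1\le p\le n-2$ and $w_{p-1}<0<w_p$. Direct calculation gives
\begin{equation}\label{ids}
w_p-w_{p-1}=12m,\qquad (n-p)w_p+pw_{p-1}=2(n-2)\delta,\qquad 2\delta=n(n+2)-3m^2.
\end{equation}

\section{Proof of Theorem 3 for the torus}

We begin with some linear algebra. Fix a unit vector $e_1$ and a symmetric matrix $H$, and put $B=B_H$. For $\eta\ne0$, let $\eta^*=\eta-2\eta_1e_1$ and define
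\[
R_q(\eta)=\sum_\omega\bigl|\iota(\eta^*)\bigl(\ep(\eta^*)B-B\ep(\eta)\bigr)\omega\bigr|^2,\qquad R=R_{p-1}+R_p,
\]
where $\omega$ runs over a real orthonormal basis of $\Lambda^q(\eta^\perp)$. Expanding the square gives
\[
R_q=\tr_{\Lambda^q}\bigl(\iota(\eta)\ep(\eta)B\iota(\eta^*)\ep(\eta^*)B-2|\eta|^2\iota(\eta)B\ep(\eta^*)B\bigr)
+\tr_{\Lambda^{q+1}}\bigl(\ep(\eta)\iota(\eta)B\ep(\eta^*)\iota(\eta^*)B\bigr).
\]
Thus $R_q$ is a homogeneous quartic polynomial in $\eta$, and it is even in $\eta_1$.

\begin{lemma}\label{L:R}
Suppose $He_1=0$ and $H\ne0$. If $\eta$ is neither parallel nor orthogonal to $e_1$, then $R(\eta)>0$.
\end{lemma}

\begin{proof}
We may take $\eta=ae_1+be_2$ with $ab\ne0$ and $a^2+b^2=1$. Let $E$ be the span of $e_3,\dots,e_n$, let $H_E$ be the compression of $H$ to $E$, and write $He_2=h_{22}e_2+v$. We have $\ep(\eta^*)B-B\ep(\eta)=\ep(H\eta)-2a\ep_1B$. For $\omega\in\Lambda^qE$, the vector in the definition of $R_q$ is therefore
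\[
(a^2\tr H+b^2h_{22}-2a^2\widehat H_E)\omega-2a(a\ep_2+b\ep_1)\iota(v)\omega.
\]
The two terms are orthogonal. If $R(\eta)=0$, then $v=0$, and $2a^2\widehat H_E$ equals the same scalar $a^2\tr H+b^2h_{22}$ on $\Lambda^{p-1}E$ and on $\Lambda^pE$. Every eigenvalue of $H_E$ is a difference of eigenvalues of $\widehat H_E$ on these two spaces. So $H_E=0$. The scalar is then zero and equals $h_{22}$. Hence $H=0$.
\end{proof}

Suppose $\delta=0$. Let $\mathcal L=A_n$ and $M=\mathbb R^n/2\pi\mathcal L^*$, so that the frequencies lie in $\mathcal L$. The shortest nonzero vectors of $\mathcal L$ are the roots, with $|\eta|^2=2$. All others have $|\eta|^2\ge4$. The Weyl group acts irreducibly, so $\sum|\eta|^{-2s-2}\eta\otimes\eta$ is a multiple of the identity. Hence $K$ is a constant scalar in each degree. Also $Z_q=\binom{n-1}qZ_0$, so $W\equiv0$ by \eqref{ids}. Thus Lemma \ref{L:iso} applies for every $s>n/2$.

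\begin{lemma}\label{L:torus}
Let $\xi\in\mathcal L\setminus\{0\}$ and $e_1=\xi/|\xi|$. Let $h=\sqrt2\cos(\xi\cdot x)H$, where $H$ is constant and $H\xi=0$. Put $r_s(\eta)=|\eta|^{-2s-2}R(\eta)$ and $r_s(0)=0$. For large $s$,
\begin{equation}\label{Qtorus}
Q(h,h)=s\sum_{\eta\in\mathcal L}\frac{r_s(\eta)-r_s(\eta+\xi)}{|\eta+\xi|^2-|\eta|^2}.
\end{equation}
Terms with zero denominator are defined by continuity in $\eta$.
\end{lemma}

\begin{proof}
Put $\omega'=\ep(\eta)\omega/|\eta|$ and
\begin{align*}
P(\eta,\zeta)&=\sum_\omega\bigl(|\ep(\zeta)B\omega|^2+|\iota(\zeta)B\omega'|^2-2|\eta|\langle\ep(\zeta)B\omega,B\omega'\rangle\bigr),\\
\Theta(\eta,\zeta)&=\sum_\omega\bigl(|B\omega|^2+|B\omega'|^2\bigr)-\frac{2P(\eta,\zeta)}{|\zeta|^2-|\eta|^2}.
\end{align*}
Write \eqref{double} in a Fourier basis and apply the algebraic identity \eqref{res} to each pair of frequencies. This gives
\[
Z_q''=-\frac s2\sum_{\zeta-\eta=\xi}\bigl(|\eta|^{-2s}\Theta(\eta,\zeta)+|\zeta|^{-2s}\Theta(\zeta,\eta)\bigr),
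\]
where $\Theta$ is omitted when its first argument is $0$. The divided differences in \eqref{double} are continuous, so the terms with $|\eta|=|\zeta|$ are given by their limits.

Let $\zeta=\eta+te_1$. Then $|\zeta|^2-|\eta|^2=t(t+2\eta_1)$, while $P$ is quadratic in $t$ and equals $|\eta|^{-2}R_q(\eta)$ at $t=-2\eta_1$. Polynomial division yields
\[
\Theta(\eta,\zeta)=\Theta_0(\eta)+\frac{\Theta_1(\eta)}t-\frac{2|\eta|^{-2}R_q(\eta)}{|\zeta|^2-|\eta|^2}.
\]
Here $\Theta_1$ is odd, since $\Theta$ is unchanged by $(\eta,t)\mapsto(-\eta,-t)$. So it drops out of the sum. Letting $t\to\infty$ shows that
\[
\Theta_0=\sum_\omega\bigl(\langle BJ_1B\omega',\omega'\rangle-\langle BJ_1B\omega,\omega\rangle\bigr).
\]
The terms $\Theta_0$ for $q=p-1,p$, together with $-cV''$, thus add up to $V$ times the order zero symbol of $Q$. This vanishes, and what remains is \eqref{Qtorus}.
\end{proof}

We now bound \eqref{Qtorus} from below, with $|H|=1$. All constants are independent of $\xi$, $H$ and large $s$. A summand is symmetric in the two frequencies. We label them $\eta,\zeta$ with $|\eta|\le|\zeta|$, so $\zeta=\eta\pm\xi$ and $|\zeta|\ge|\xi|/2$. They have the same component orthogonal to $\xi$. With this component fixed, $R$ is a polynomial in $\rho=|\eta|^2$, and the summand is minus a divided difference of $r_s$ in $\rho$. There are four cases.

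(i) Suppose $|\eta|^2\ge4$. The summand is $O(s|\eta|^{2-2s}|\xi|^{-2})$. This follows from the mean value theorem if $|\zeta|^2\le2|\eta|^2$, and directly otherwise. These terms total $O(s4^{-s}|\xi|^{-2})$.

(ii) Suppose $\eta=0$. The summand is $O(|\xi|^{-2s})$. This is $O(2^{-s})$ if $\xi$ is a root, and $O(4^{-s}|\xi|^{-2})$ if not.

(iii) Suppose $\eta$ is a root and $\zeta$ is not. Since $|\zeta|\le2|\xi|$, the summand is at least
\[
\bigl(2^{-s-3}R(\eta)-O(4^{-s})\bigr)|\xi|^{-2}.
\]

(iv) Suppose $\eta$ and $\zeta$ are both roots, which happens for finitely many $\xi$. Then $|\eta_1|=|\xi|/2\ne0$. Near such a point $R$ is a sum of squares of smooth functions of $\rho$, so $\partial_\rho R=O(\sqrt R)$. The summand is
\[
2^{-s-2}\bigl((s+1)R(\eta)-2\partial_\rho R(\eta)\bigr)\ge2^{-s-3}\bigl(sR(\eta)-O(1/s)\bigr).
\]

Every root occurs as $\eta$ in (iii) or (iv). Because the root system is irreducible, for every $e_1$ some root is neither parallel nor orthogonal to $e_1$. By Lemma \ref{L:R} and compactness, the sum of $R$ over the roots is bounded below by a positive constant. This dominates all the errors when $\xi$ is not a root. When $\xi$ is a root, there is a root $\eta$ at an angle $2\pi/3$ to $\xi$. It falls under (iv) and has $R(\eta)$ bounded below, so it contributes a positive multiple of $s2^{-s}$, which dominates (ii). Hence for each large $s$ there is $c_s>0$ with $Q(h,h)\ge c_s|\xi|^{-2}$ for all $\xi\ne0$.

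If $H$ is constant and trace free, then $V''=0$, and with $\hat\eta=\eta/|\eta|$,
\[
Q(h,h)=Ns\sum_{\eta\ne0}|\eta|^{-2s}\bigl((s+1)\langle H\hat\eta,\hat\eta\rangle^2-|H\hat\eta|^2\bigr).
\]
This is positive definite for large $s$, since no nonzero quadratic form vanishes on all the roots of $A_n$.

The form $Q$ is invariant under translations and under $x\mapsto-x$. So the sine and cosine modes are mutually $Q$-orthogonal, and the sine modes obey the same bound. After decreasing $c_s$, we conclude that
\begin{equation}\label{coercive}
Q(h,h)\ge c_s\|h\|_{-1}^2\qquad\text{if }\operatorname{div}h=0\text{ and }\int_M\tr H\,dV=0,
\end{equation}
where $\|\cdot\|_r$ is the Sobolev norm. Together with the Lie derivatives, these tensors span a subspace of codimension one. So the index is finite.

To prove minimality, consider the scale invariant functional $\cF=V^{2s/n}Z(s)$. It is stationary at $g$, and on the tensors in \eqref{coercive} its Hessian is $V^{2s/n}Q$. By the slice theorem [Eb], every metric near $g$ is, up to isometry and scaling, of the form $g+h$ with $h$ small and as in \eqref{coercive}. Since $\cF$ is smooth on the space of metrics, there is an $r\ge0$ such that its third derivative is $O(\|h\|_r^3)$ near $g$. By interpolation, $\|h\|_r^3\le\|h\|_{-1}^2\|h\|_{3r+2}$. Taylor's theorem now gives $\cF(g+h)>\cF(g)$ for all such $h\ne0$ which are small enough in $C^\infty$. This proves Theorem 3(a). \qed

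\section{The Hessian on the sphere}

Let $M$ be $S^n$ or $\mathbb{RP}^n$ with curvature $1$. The isotropy group is $O(n)$, so $K$ is a constant scalar in each degree, and $g$ is critical. The aim of this section is the following statement.

\begin{lemma}\label{L:sphere}
Suppose that at some $s_*>n/2$ we have $W=0$, $f_1>0$ and $f_3>0$. Then $g$ has finite index for $Z(s_*)$.
\end{lemma}

We use these standard facts about $S^n$, see [IT] and [Bo]. For $0\le q\le n-1$, the coexact $q$-forms have eigenvalues and multiplicities
\begin{equation}\label{spec}
\la_{q,k}=(k+q)(k+n-1-q),\qquad \frac{(2k+n-1)\,k(k+1)\cdots(k+n-1)}{q!\,(n-1-q)!\,\la_{q,k}},\qquad k\ge1.
\end{equation}
The antipodal map acts on the $k$th eigenspace by $(-1)^{k+q}$. The Lichnerowicz Laplacian $\Delta$ on tensors is the Casimir operator of $O(n+1)$, and on forms it is the de Rham Laplacian. It equals $\nabla^*\nabla$ plus the Casimir constant of the fiber. That constant is $q(n-q)$ for $q$-forms, $2n$ for trace free symmetric $2$-tensors, and $3(n-1)$ for trace free $3$-tensors of mixed symmetry.

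Modulo Lie derivatives, every symmetric tensor is the sum of a conformal tensor $fg$ and a trace free, divergence free (TT) tensor. These two spaces have no irreducible constituent in common, so they are $Q$-orthogonal. Distinct eigenspaces of $\Delta$ are also $Q$-orthogonal. We therefore take $h$ of one of the two types, with $\Delta h=\nu h$ and $\nu>0$. We normalize it so that $f^2$, respectively $|h|^2$, has mean $1$. It suffices to show that $Q(h,h)>0$ when $\nu$ is large.

\begin{lemma}\label{L:exp}
Let $\Re s$ be large. The average of the inner sum in \eqref{ZD} over the coexact eigenforms with eigenvalue $\la$ is
\[
a_q-2b_q(\la)\nu^{-1}+O\bigl((\la/\nu)^{3/2}\bigr),
\]
uniformly in $\la$ and $\nu$. The constant $a_q$ and the function $b_q$ depend only on $n$, $q$ and the type of $h$. Moreover $b_q$ is affine with positive slope, and $b_q(\la_{q,1})\ge0$.
\end{lemma}

\begin{proof}
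By lifting, we may work on $S^n$, with real forms and with the measure normalized to have mass one. Let $\E$ denote the average over $S^n$ and over an orthonormal basis of the eigenspace. At each point, the average of $\phi\otimes\phi$ over the basis is $\binom nq^{-1}I$, and that of $\phi\otimes\nabla\phi$ is zero, by $O(n)$-invariance.

The estimate is trivial if $\nu\le16\la$, so assume $\nu>16\la$. On the tensor product of the eigenspaces containing $h$ and $\phi$, the Casimir operator differs from $\nu+\la$ by an operator of norm at most $2\sqrt{\la\nu}$, by the Cauchy--Schwarz inequality. Hence $Y=\Delta-\nu-\la$ obeys this bound on the range of every equivariant bilinear map of $h$ and $\phi$. In particular we may replace $\Phi_s(t)$ by $(1+t)/(1-t)$, with an error $O((\la/\nu)^{\Re s})$, and use \eqref{res}.

The first two terms of \eqref{res} have constant averages. The Hodge star anticommutes with $B$, so the fourth term is the third with $q$ replaced by $q^*=n-1-q$. To compute the third, put
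\[
X_0=\sum_j\ep_j(\nabla_jB)\phi,\qquad X_1=\sum_j\ep_jB\nabla_j\phi,\qquad X_2=\sum_j\ep(He_j)\nabla_j\phi.
\]
Then $dB\phi=X_0+X_1$ and $[d,B]\phi=X_0+X_2$. Also $\E|X_0|^2=O(\nu)$, while $\E|X_1|^2$ and $\E|X_2|^2$ are $O(\la)$. Expanding $G=(\nu+Y)^{-1}$, we find that up to $O((\la/\nu)^{3/2})$, the quantity $\E\langle GdB\phi,[d,B]\phi\rangle$ equals
\begin{equation}\label{neumann}
\E\left(\frac{|X_0|^2+\langle X_1,X_2\rangle}\nu-\frac{\langle YX_0,X_0+X_1+X_2\rangle}{\nu^2}+\frac{|YX_0|^2}{\nu^3}\right).
\end{equation}

In the conformal case, $X_0=\beta\,df\wedge\phi$ with $\beta=n/2-q$. In the TT case, $X_0$ is an invariant product of $\phi$ with $\nabla_ih_{jk}-\nabla_jh_{ik}$. This last tensor is trace free of mixed symmetry, it has eigenvalue $\nu$, and its mean square is $2(\nu-n)$. Schur's lemma and the Leibniz rule therefore give
\[
\E|X_0|^2=\kappa(\nu-\nu_0),\qquad YX_0=yX_0-2\sum_{i,j}\ep_i(\nabla_j\nabla_iB)\nabla_j\phi,
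\]
with the following constants.
\[
\begin{array}{c|ccc}
&\kappa&\nu_0&y\\ \hline
\text{conformal}&\beta^2(n-q)/n&0&-2q\\[2pt]
\text{TT}&\binom{n-3}{q-1}\big/\binom nq&n&-2(n+q-1)
\end{array}
\]
To find $\kappa$ in the second row, we used that a trace free unit tensor $H$ on $e_1^\perp$ satisfies
\begin{equation}\label{trH}
\tr\bigl(\widehat H^2|_{\Lambda^r(e_1^\perp)}\bigr)=\tbinom{n-3}{r-1}.
\end{equation}
It follows that $\E\langle YX_0,X_0\rangle=y\kappa(\nu-\nu_0)$.

After averaging over $\phi$, the remaining terms of \eqref{neumann} are, within the allowed error, integrals of complete contractions of two factors, each $h$ or $\nabla^2h$. Their coefficients are $O(\la)$. Integration by parts evaluates such a contraction, to leading order in $\nu$, by the substitution
\[
h=H_0,\qquad\nabla_i\nabla_jh=-\nu\,\delta_{i1}\delta_{j1}H_0.
\]
Here $H_0=I$ in the conformal case, and $H_0$ is a trace free unit tensor on $e_1^\perp$ in the TT case. Commuting derivatives costs only $O(\la\nu^{-2})$ in \eqref{neumann}. So \eqref{neumann} is $\kappa+c_q(\la)/\nu+O((\la/\nu)^{3/2})$, where
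\begin{equation}\label{cq}
c_q(\la)=-\kappa(\nu_0+y)+\E\langle X_1-2\ep_1B\nabla_1\phi,\ X_2-2\ep_1B\nabla_1\phi\rangle,
\end{equation}
and now $H=H_0$. This proves the expansion, with $b_q=c_q+c_{q^*}$.

The last term of \eqref{cq} is linear in the covariance of $\nabla\phi(x)$, which is $O(n)$-invariant. Since $d^*\phi=0$, the vector $\nabla\phi(x)$ lies in the sum of $\Lambda^{q+1}$ and at most one other, inequivalent, irreducible module. So the covariance is determined linearly by
\[
\E|d\phi|^2=\la,\qquad\E|\nabla\phi|^2=\la-q(n-q).
\]
Comparing these two moments shows that it equals $\Sigma_1+(\la-\la_{q,1})\Sigma_\infty$, where:
\begin{itemize}
\item $\Sigma_1$ is the covariance of $\nabla_j\phi=\iota_j\sigma$, for a random $\sigma\in\Lambda^{q+1}$ with covariance $\binom nq^{-1}I$;
\item $\Sigma_\infty$ is the covariance of $\nabla_j\phi=\eta_j\omega$, for uniformly distributed unit vectors $\eta\in\mathbb R^n$ and $\omega\in\Lambda^q(\eta^\perp)$.
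\end{itemize}

For $\Sigma_\infty$, the inner product in \eqref{cq} is $\langle\ep(\eta^*)B\omega,\ep(\eta^*)B\omega-B\omega'\rangle$, where $\omega'=\ep(\eta)\omega$. The corresponding term for $q^*$ is $\langle\iota(\eta^*)B\omega',\iota(\eta^*)B\omega'-B\omega\rangle$. Their sum is the square in the definition of $R_q$. So the slope of $b_q$ is $\binom{n-1}q^{-1}$ times the mean of $R_q$ over the unit sphere. It is positive, since $R_q(\eta)=\binom{n-1}q\langle H_0\eta,\eta\rangle^2$ when $\eta\perp e_1$ is an eigenvector of $H_0$.

For $\Sigma_1$, write $\Pi=\ep_1\iota_1$. In the conformal case the two vectors in \eqref{cq} are $\beta(q+1-2\Pi)\sigma$ and $(q+1-2\beta\Pi)\sigma$. We have $\E|\sigma|^2=(n-q)/(q+1)$ and $\E|\Pi\sigma|^2=(n-q)/n$. Hence
\[
c_q(\la_{q,1})=\beta(1-2/n)\la_{q,1}+2\kappa.
\]
The values of $\beta$ for $q$ and $q^*$ add up to $1$, and $\la_{q^*,1}=\la_{q,1}$. So $b_q(\la_{q,1})>0$.

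In the TT case the two vectors are $(2\Pi-q)\widehat H_0\sigma$ and $(2\Pi+1)\widehat H_0\sigma$. By \eqref{trH}, their mean inner product is
\[
\tbinom nq^{-1}\Bigl(3(2-q)\tbinom{n-3}{q-1}-q\tbinom{n-3}q\Bigr)=\kappa(8-n-2q).
\]
So $c_q(\la_{q,1})=6\kappa\ge0$, and likewise for $q^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:sphere}]
By averaging, we may assume that $U_s$ and $V_s$ commute with isometries. The orthogonal projection onto either type of tensor is a pseudodifferential operator. Its symbol projects onto an irreducible module for the stabilizer $O(n-1)$ of $(x,\xi)$. So the compression of an invariant operator has a scalar principal symbol which depends only on $|\xi|$. Subtracting multiples of powers of $\Delta$ in succession, we obtain
\[
\ip h{V_sh}=\sum_{j=0}^2\gamma_j(s)\nu^{-j/2}+O(\nu^{-3/2}),\qquad
\ip h{U_sh}=\gamma(s)\nu^{-S}+O(\nu^{-\Re S-1/2}).
\]
The coefficients are meromorphic, and the estimates are locally uniform away from the poles. By \eqref{u}, $\gamma$ is $VC(n,s)f_1$ in the TT case and $VC(n,s)(n-1)f_3$ in the conformal case.

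For large $\Re s$ we may sum Lemma \ref{L:exp} in \eqref{ZD}. The last term of \eqref{curve} does not depend on $\nu$. Hence $\gamma_1=0$ and
\[
\gamma_2(s)=\frac{2\Gamma(s+1)}{\Gamma(S)}\sum_{q=p-1}^p\sum_j\la_j^{-s}b_q(\la_j).
\]
By continuation this holds for $\Re S>1$, where the series converges. So $\gamma_2>0$ for real $S>1$. At $s=s_*$, the constant $\gamma_0$ is cancelled in $Q$ by the volume term, by Lemma \ref{L:iso}.

Put $S_*=s_*-n/2$. When $S_*$ is an integer, we evaluate $T_{s_*}$ by Cauchy's formula on a small circle. Up to the positive factor $\Gamma(S_*)/\Gamma(s_*)$, the leading term of $Q(h,h)$ is then
\[
\gamma(s_*)\nu^{-S_*}\quad(S_*<1),\qquad -(\operatorname{res}_{s_*}\gamma)\,\nu^{-1}\log\nu\quad(S_*=1),\qquad\gamma_2(s_*)\nu^{-1}\quad(S_*>1).
\]
Each is positive, because $C(n,s)$ is positive for $S<1$ and has negative residue at $S=1$.
\end{proof}

\section{Proof of Theorem 3 for the sphere and projective space}

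It remains to find a zero of $W$ at which $f_1$ and $f_3$ are positive. We have
\begin{equation}\label{ff}
\begin{aligned}
n(n-1)N^{-1}f_1&=4p(n-p)(S^2+S)-\tfrac12\delta,\\
n(n-1)N^{-1}f_3&=\bigl(n+(n-2)m^2\bigr)(S^2+S)+\tfrac12(n-2)\delta.
\end{aligned}
\end{equation}
In each case we choose $S_0>0$ such that both are positive for $S>S_0$. We then show that $W$ has opposite signs at $S=S_0$ and for large $S$.

Write $\la_k=\la_{p,k}$, so that $\la_{p-1,k}=\la_k-m$, and put
\[
a_k=(2k+n-1)\la_k^{-S-1},\qquad\rho_k=k(k+1)\cdots(k+n-1)\,\la_k^{-n/2}.
\]
By \eqref{spec},
\[
p!\,(n-p)!\,W=(n-p)w_p\,I_0+pw_{p-1}\,I_1,\qquad I_0=\sum\rho_ka_k,\quad I_1=\sum\rho_ka_k(1-m/\la_k)^{-s-1}.
\]
Here $I_0$ and $I_1$ run over those $k$ which occur on $M$ in degrees $p$ and $p-1$. By \eqref{ids}, $W$ has the sign of
\begin{equation}\label{sign}
1+\frac{2(n-2)\delta}{p|w_{p-1}|}-\frac{I_1}{I_0}.
\end{equation}

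Regard $k\ge1$ as a real variable. The function $a_k=\bigl(\frac1{k+p}+\frac1{k+n-1-p}\bigr)\la_k^{-S}$ is decreasing and logarithmically convex, and $\int_1^\infty a_k\,dk=\la_1^{-S}/S$. The function $\rho_k$ is increasing. Indeed, $\rho_k^2=\prod_{q=0}^{n-1}(\la_{q,k}/\la_k)$ has logarithmic derivative
\[
(2k+n-1)\Bigl(\sum_{q=0}^{n-1}\la_{q,k}^{-1}-n\la_k^{-1}\Bigr).
\]
This is positive by convexity, since the mean of the $\la_{q,k}$ over $q$ is $\la_k-w_p/12<\la_k$. We shall use Chebyshev's sum inequality to remove the increasing weight $\rho_k$ from averages of monotone sequences.

\subsection*{The case $\delta>0$}
Here $M=S^n$ and all $k$ occur. The lowest eigenvalue belongs to $Z_{p-1}$, so $W<0$ for large $s$. Define $S_0>0$ by $8p(n-p)(S_0^2+S_0)=\delta$. Then $S_0<1/2$, and $f_1,f_3>0$ for $S>S_0$. Take $S=S_0$ and put $F=(1-m/\la_1)^{-s-1}-1$. By convexity, $(1-m/\la_k)^{-s-1}-1\le F\la_1/\la_k$. Chebyshev's inequality and comparison with integrals give
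\[
\frac{I_1}{I_0}-1\le F\,\frac{\sum a_k\la_1/\la_k}{\sum a_k}\le FS_0\Bigl(1+\frac{n+1}{\la_1}\Bigr).
\]
Since $\delta>8p(n-p)S_0$, the quantity \eqref{sign} is positive provided that
\begin{equation}\label{need}
F\Bigl(1+\frac{n+1}{\la_1}\Bigr)<\frac{16(n-2)(n-p)}{|w_{p-1}|}.
\end{equation}

If $p=1$, then $n\in\{3,4,5\}$ and $S_0<(6-n)/8$. The right side of \eqref{need} is $8$. The left side is at most
\[
2\bigl((4/3)^{23/8}-1\bigr)<2.6,\qquad\tfrac{11}6\bigl((3/2)^{13/4}-1\bigr)<5.1,\qquad\tfrac74\bigl((8/5)^{29/8}-1\bigr)<7.9,
\]
respectively.

If $p\ge2$, then $w_1\le w_{p-1}<0$, which forces $n\ge8$. Put $z=\sqrt{3/(n(n+2))}$. From $\delta>0$ we get $m<1/z$ and $2\la_1-m=2p(n-p)+n>1/z^2$. Hence $\la_1/(\la_1-m)<(1+z)/(1-z)$, and
\[
F+1<\exp\bigl((n+3)\operatorname{artanh}z\bigr)<9.
\]
The last inequality holds at $n=8$, and both $(n+3)z$ and $z^{-1}\operatorname{artanh}z$ decrease with $n$. Also $\la_1\ge3(n-2)\ge2(n+1)$. So the left side of \eqref{need} is less than $12$. By \eqref{ids}, $|w_{p-1}|<12m(n-p)/n$. So the right side exceeds $\frac43n(n-2)z$, which increases with $n$ and is greater than $12$ at $n=8$. This proves \eqref{need}. Thus $W$ has a zero with $S>S_0$.

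\subsection*{The case $\delta<0$}
Here $n\ge7$ and $M=\mathbb{RP}^n$. Choose the character whose twisted forms lift to forms of parity $(-1)^{p+1}$ on the sphere. Then $I_0$ runs over odd $k$ and $I_1$ over even $k$. Since $\la_{p,1}<\la_{p-1,2}$, we have $W>0$ for large $s$.

By \eqref{ids}, $n+(n-2)m^2>n(n^2-1)/3$. So \eqref{ff} allows us to take
\[
S_0=\frac{3(n-2)|\delta|}{2n(n^2-1)}.
\]
Both $\rho_k$ and $a_{k+1}/a_k$ increase. At $S=S_0$, Chebyshev's inequality therefore gives
\[
\frac{I_1}{I_0}\ge\frac{\sum_{k\text{ odd}}\rho_ka_{k+1}}{\sum_{k\text{ odd}}\rho_ka_k}
\ge\frac{\sum_{k\text{ odd}}a_{k+1}}{\sum_{k\text{ odd}}a_k}
\ge1-\frac{a_1}{\frac12\int_1^\infty a_k\,dk}
=1-\frac{3(n-2)|\delta|}{n(n-1)\la_1}.
\]
Hence \eqref{sign} is negative provided that $3p|w_{p-1}|<2n(n-1)\la_1$. This holds because $p|w_{p-1}|<12mp<12\la_1$ and $n\ge7$. Again $W$ has a zero with $S>S_0$.

In both cases Lemma \ref{L:sphere} applies at this zero, which proves Theorem 3(b). The Corollary follows from Theorems 2(c) and 3. \qed

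\begin{thebibliography}{OPS}

\bibitem[Bo]{Bo} M. Boucetta, Spectre des laplaciens de Lichnerowicz sur les sph\`eres et les projectifs r\'eels, \emph{Publ. Mat.} \textbf{43} (1999), 451--483.

\bibitem[Do]{Do} J. Dodziuk, Eigenvalues of the Laplacian on forms, \emph{Proc. Amer. Math. Soc.} \textbf{85} (1982), 437--443.

\bibitem[Eb]{Eb} D. Ebin, The manifold of Riemannian metrics, \emph{Proc. Sympos. Pure Math.} \textbf{15} (1970), 11--40.

\bibitem[IT]{IT} A. Ikeda and Y. Taniguchi, Spectra and eigenforms of the Laplacian on $S^n$ and $P^n(\mathbb C)$, \emph{Osaka J. Math.} \textbf{15} (1978), 515--546.

\bibitem[M\o]{Mo} N. M. M\o ller, Extremal metrics for spectral functions of Dirac operators in even and odd dimensions, \emph{Adv. Math.} \textbf{229} (2012); arXiv:0705.3857.

\bibitem[Ok1]{Ok1} K. Okikiolu, Critical metrics for the determinant of the Laplacian in odd dimensions, \emph{Ann. of Math.} \textbf{153} (2001), 471--531.

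\bibitem[Ok2]{Ok2} K. Okikiolu, Hessians of spectral zeta functions, \emph{Duke Math. J.} \textbf{124} (2004); arXiv:math/0211100.

\bibitem[Ok3]{Ok3} K. Okikiolu, Critical metrics for the zeta functions of a family of scalar Laplacians, preprint, as cited in [OW].

\bibitem[OW]{OW} K. Okikiolu and C. Wang, Hessian of the zeta function for the Laplacian on forms, arXiv:math/0211101.

\bibitem[OPS]{OPS} B. Osgood, R. Phillips and P. Sarnak, Extremals of determinants of Laplacians, \emph{J. Funct. Anal.} \textbf{80} (1988), 148--211.

\bibitem[Ri]{Ri} K. Richardson, Critical points of the determinant of the Laplace operator, \emph{J. Funct. Anal.} \textbf{122} (1994), 52--83.

\bibitem[Ro]{Ro} S. Rosenberg, The variation of the de Rham zeta function, \emph{Trans. Amer. Math. Soc.} \textbf{299} (1987), 535--557.

\bibitem[Ry]{Ry} S. S. Ryshkov, On the question of final $\zeta$-optimality of lattices providing the closest lattice packing of $n$-dimensional spheres, \emph{Siberian Math. J.} \textbf{14} (1973).

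\bibitem[SS]{SS} P. Sarnak and A. Str\"ombergsson, Minima of Epstein's zeta function and heights of flat tori, \emph{Invent. Math.} \textbf{165} (2006), 115--151.

\bibitem[Ta]{Ta} L. Tartar, $H$-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{115} (1990), 193--230.

\end{thebibliography}

\end{document}
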